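\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\Rea}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Covariogram Realisability for Random Measurable Sets\\ and Random Closed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

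\begin{abstract}
Galerne and Lachi\`eze-Rey characterized the covariograms of stationary random measurable sets with finite specific perimeter by a positivity condition and a Lipschitz condition. On the line they obtained realisations by random closed sets. We first remove the perimeter assumption: a function is the covariogram of a stationary random measurable set if and only if it satisfies the positivity condition and is continuous at the origin. We then show that the same statement fails for random closed sets, and we determine for which moduli of continuity it fails. Apart from constant functions, the Lipschitz case on the line is the only one in which positivity guarantees a closed realisation. In every other case, which includes Lipschitz functions in each dimension $d\geq2$, there are isotropic counterexamples of finite range, and the covariograms of random closed sets form a complete analytic set. No Borel condition can therefore characterize them.
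\end{abstract}

{\it MSC2020 subject classification:} Primary 60D05; Secondary 03E15, 49Q20

\section{Framework and main results}

\subsection{Introduction}

The $S_2$ problem of materials science~\cite{Tor02} asks which functions $S:\R^d\to\R$ can be written
\begin{equation}\label{eq:S2}
S(x-y)=\P(x,y\in X),\qquad x,y\in\R^d,
\end{equation}
for a stationary random set $X$. The answer depends on what is meant by a random set.

If $X$ is only a family of $\{0,1\}$-valued random variables, the solutions are described by a system of linear inequalities, the \emph{positivity condition}. This goes back to McMillan~\cite{McM55} and Shepp~\cite{She67}. The inequalities are studied in~\cite{Qui08,Lac13}, and the recent works of Emery, Lantu\'ejoul and their coauthors~\cite{EL26,ELMM26} give other forms of the condition and extend it to other sets of values. These characterizations do not provide any regularity of the sample paths.

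Stochastic geometry usually works with random closed sets (RACS), for which positivity is not sufficient. Lachi\`eze-Rey and Molchanov~\cite{LM15} show this with a discontinuous function. Building on the work of Kuna, Lebowitz and Speer on point processes~\cite{KLS11}, they supplement positivity with a regularity condition. Galerne and Lachi\`eze-Rey~\cite{GL15} applied this method to random measurable sets (RAMS). They proved that positivity and the Lipschitz property characterize the covariograms of stationary RAMS with finite specific perimeter, and that for $d=1$ the realisation can be taken closed.

Two questions remain. The first concerns sets of infinite perimeter. We show that for RAMS the Lipschitz condition can be replaced by continuity at $0$, which is also necessary. The proof is short, and combines the McMillan--Shepp argument with the classical construction, due to Doob, of a measurable version of a process.

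The second question is whether positivity and continuity, or at least positivity and the Lipschitz property, imply realisability by a RACS. It is recalled in~\cite{GL15} that for $d\geq2$ a set of finite perimeter may have no closed representative. This does not answer the question, because a covariogram usually has many unrelated realisations. Our main result is a negative answer in every non-trivial case not covered by~\cite{GL15}. To our knowledge, no continuous counterexample was known. We also prove that the covariograms of RACS do not form a Borel set, so that no choice of regularity condition in the method of~\cite{LM15} can describe all of them. As in~\cite{GL15}, the combinatorial task of verifying positivity is not addressed.

The paper is organized as follows. The rest of this section fixes the notation and states the results. Section~\ref{sec:rams} treats RAMS and gives an abstract criterion for RACS. In Section~\ref{sec:rigid} we build isotropic models whose covariogram dictates the geometry of every closed realisation. Section~\ref{sec:trees} deals with a realisability problem for binary sequences, and Section~\ref{sec:proof} contains the proof of the main result. A lemma of distance geometry is proved in the appendix.

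\subsection{Random sets, covariograms and perimeter}

We write $|A|$ for the Lebesgue measure of $A$, $\|x\|$ for the Euclidean norm, $B(x,r)$ for a closed ball, and $\N=\{0,1,\dots\}$. A RAMS is a random measurable subset of $\R^d$, considered up to null sets, whose indicator is a random element of $L^1_{\rm loc}(\R^d)$. A RACS is a random element of the space of closed subsets of $\R^d$ with the Fell topology, which is compact and metrizable~\cite{SW08}. Every RACS defines a RAMS~\cite[Section 2.1]{GL15}.

A \emph{window} is a bounded open set with negligible boundary. For a window $W$ and $y\in\R^d$, put
$$\delta_{y;W}(A)=|A\cap(y+A)\cap W|.$$
The (specific) \emph{covariogram} of a stationary RAMS $X$ is the function $y\mapsto\E\,\delta_{y;(0,1)^d}(X)$. For a stationary RACS it is the function $S$ of~\eqref{eq:S2}.

The perimeter $\Per(A;U)$ of $A$ in an open set $U$ is the supremum of $\int_A\operatorname{div}\varphi$ over the fields $\varphi\in\mathcal C^1_c(U,\R^d)$ with $\|\varphi\|\leq1$, and $\Per(A)=\Per(A;\R^d)$, see~\cite{AFP00}. For a bounded measurable set $A$, the function $g_A(y)=|A\cap(y+A)|$ is continuous. Let $\bar g_A(r)$ be its mean over the sphere of radius $r$. By~\cite{Gal11}, there is a constant $c_d>0$ such that
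\begin{equation}\label{eq:per}
c_d\Per(A)=\sup_{r>0}\frac{\bar g_A(0)-\bar g_A(r)}{r}=\lim_{r\downarrow0}\frac{\bar g_A(0)-\bar g_A(r)}{r}\in[0,\infty].
\end{equation}
For $d=1$ we also use the local form~\cite[Section 3.2]{GL15}
\begin{equation}\label{eq:per1}
\Per(A;(a,b))=\lim_{r\downarrow0}\frac1r\int_{a+r}^b|\Ind_A(x)-\Ind_A(x-r)|\,dx.
\end{equation}

\subsection{Covariogram realisability problems}

We use the positivity condition in the form given in~\cite{GL15}.

\begin{definition}[Admissible functions]
A function $S:\R^d\to\R$ is \emph{admissible} if, whenever a finite combination $c+\sum_i c_i\delta_{y_i;W_i}(A)$ is non-negative for all measurable $A$, the number $c+\sum_ic_iS(y_i)|W_i|$ is non-negative.
\end{definition}

Our first result has no assumption on the perimeter.

\begin{theorem}\label{thm:rams}
A function $S:\R^d\to\R$ is the covariogram of a stationary RAMS if and only if it is admissible and continuous at $0$.
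\end{theorem}

Since a stationary RAMS has finite specific perimeter exactly when its covariogram is Lipschitz~\cite[Section 3.2]{GL15}, this contains the main theorem of~\cite{GL15}. Continuity does not follow from admissibility. Indeed, the function equal to $1/2$ at $0$ and to $1/4$ elsewhere, which is~\cite[Example 1.2]{LM15}, is a pointwise limit of covariograms of independently coloured grids, and is therefore admissible.

We turn to closed sets. A \emph{modulus} is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(r)\to0$ as $r\to0$. Let $\Adm_\omega$ be the set of admissible functions on $\R^d$ such that
$$S(0)-S(y)\leq\omega(\|y\|),\qquad y\in\R^d.$$
It is a compact metrizable space for locally uniform convergence, see Section~\ref{sec:fields}. Let $\Rea_\omega\subset\Adm_\omega$ consist of those functions which are covariograms of stationary RACS. We call $S$ \emph{isotropic} if it is radial, and \emph{of finite range} if $S(y)=S(0)^2$ outside a bounded set.

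Recall that a subset of a Polish space is \emph{analytic} if it is the image of a Polish space under a Borel map. It is \emph{complete analytic} if, in addition, every analytic subset of $\N^\N$ is its preimage under some continuous map. A complete analytic set is not Borel~\cite{Kec95}. The main result of the paper is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $d\geq1$, let $\omega$ be a modulus, and put $L=\liminf_{r\downarrow0}\omega(r)/r$.
\begin{enumerate}
\item[(i)] If $L=0$, or if $d=1$ and $L<\infty$, then $\Rea_\omega=\Adm_\omega$.
\item[(ii)] In all other cases $\Rea_\omega$ is a complete analytic subset of $\Adm_\omega$. This remains true of its intersection with a suitable compact family of isotropic functions of finite range.
\end{enumerate}
\end{theorem}

Part (i) is a restatement of the one-dimensional theorem of~\cite{GL15}, together with the case of constant functions. The new part is (ii). Taking $\omega(r)=r$ for $d\geq2$, and $\omega(r)=r\log(e+1/r)$ for $d=1$, gives the following.

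\begin{corollary}\label{cor:counter}
For every $d\geq2$ there is an admissible, Lipschitz, isotropic function of finite range which is not the covariogram of any stationary RACS. For $d=1$ there is such a function with ``Lipschitz'' replaced by ``H\"older of every order less than $1$''.
\end{corollary}

The regularity conditions of~\cite[Theorem 2.6]{LM15} require a supremum of continuous affine functionals of $S$ to be finite. Each of them defines an $F_\sigma$ subset of $\Adm_\omega$. By Theorem~\ref{thm:main}, neither such a condition nor any countable combination of Borel conditions on $S$ characterizes the covariograms of RACS. A characterization becomes possible if one allows a quantifier over an auxiliary function, see Proposition~\ref{prop:criterion}.

\section{Random measurable sets}\label{sec:rams}

\subsection{Binary fields on the dyadic points}\label{sec:fields}

Say that a random subset $Y$ of a countable set $V\subset\R^d$ \emph{realises $S$ on $V$} if $\P(x,y\in Y)=S(x-y)$ for all $x,y\in V$.

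\begin{lemma}\label{lem:finite}
An admissible function is realised on every finite set $V$.
\end{lemma}

\begin{proof}
Otherwise the matrix $(S(x-y))_{x,y\in V}$ lies outside the convex hull of the matrices $(\Ind_J(x)\Ind_J(y))$, $J\subset V$. There are then real numbers $c,c_{xy}$ such that
$$c+\sum_{x,y}c_{xy}\Ind_J(x)\Ind_J(y)\geq0\quad\text{for all }J\subset V,\qquad c+\sum_{x,y}c_{xy}S(x-y)<0.$$
For a measurable set $A$, take $J=V\cap(A-t)$ and integrate over $t\in W=(0,1)^d$. This gives $c+\sum c_{xy}\delta_{x-y;x+W}(A)\geq0$, which contradicts admissibility.
\end{proof}

If $S$ is realised on every finite set, then $S$ is even, $0\leq S\leq1$, and the choice $V=\{0,y,z\}$ gives
\begin{equation}\label{eq:triangle}
|S(y)-S(z)|\leq S(0)-S(y-z).
\end{equation}
Continuity at $0$ thus implies uniform continuity. Since admissibility is preserved by pointwise limits, the Arzel\`a--Ascoli theorem shows that $\Adm_\omega$ is compact and that its topology is that of pointwise convergence.

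\begin{proof}[Proof of Theorem~\ref{thm:rams}]
\textsl{Necessity:} Admissibility follows by taking expectations. Continuity follows by dominated convergence, because $y\mapsto\delta_{y;W}(A)$ is continuous and bounded by $|W|$.

\textsl{Sufficiency:} Let $\D=\bigcup_n2^{-n}\Z^d$. Consider the laws on the compact space $\{0,1\}^\D$ that realise $S$ on $\D$. They form a convex, weakly compact set, stable under translations by $\D$. It is non-empty by Lemma~\ref{lem:finite} and the finite intersection property. The Markov--Kakutani theorem gives a random set $Y\subset\D$ that realises $S$ and whose law is invariant under $\D$.

Put $[x]_n=2^{-n}\lfloor2^nx\rfloor$, coordinatewise, and $X_n=\{x\in\R^d:[x]_n\in Y\}$. For every window $W$,
$$\E|(X_n\Delta X_{n'})\cap W|=2\int_W\big(S(0)-S([x]_n-[x]_{n'})\big)dx\longrightarrow0\qquad(n,n'\to\infty).$$
Hence the indicators of the $X_n$ converge, in $L^1(\Omega\times W)$ for each $W$, to the indicator of a jointly measurable set. This set defines a RAMS $X$. The law of $X_n$ is invariant under $2^{-n}\Z^d$, so the law of $X$ is invariant under $\D$. Translations act continuously on $L^1_{\rm loc}(\R^d)$, so $X$ is stationary. Finally, by uniform continuity of $S$,
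$$\E\,\delta_{y;W}(X)=\lim_n\E\,\delta_{y;W}(X_n)=\lim_n\int_WS([x]_n-[x-y]_n)\,dx=S(y)|W|.$$
\end{proof}

\subsection{A criterion for closed realisations}

The same argument gives an exact, though abstract, criterion for RACS.

\begin{proposition}\label{prop:criterion}
A function $S$ is the covariogram of a stationary RACS if and only if there is a modulus $\eta$ with the following property. On every finite set $V$, the function $S$ is realised by some $Y$ such that
\begin{equation}\label{eq:eta}
\P\big(x\notin Y,\ Y\cap B(x,r)\neq\emptyset\big)\leq\eta(r),\qquad x\in V,\ r>0.
\end{equation}
\end{proposition}

\begin{proof}
\textsl{Necessity:} If $Z$ is a stationary RACS with covariogram $S$, take $Y=Z\cap V$ and $\eta(r)=\P(0<\operatorname{dist}(0,Z)\leq r)$.

\textsl{Sufficiency:} Taking $V=\{0,y\}$ gives $S(0)-S(y)\leq\eta(\|y\|)$, so $S$ is continuous by~\eqref{eq:triangle}. Add the constraints~\eqref{eq:eta}, for all finite $V\subset\D$, to the fixed point argument above. We obtain a $\D$-invariant random set $Y\subset\D$ which realises $S$ and satisfies~\eqref{eq:eta} with $V=\D$. Its closure $Z$ is a RACS. It is stationary because translations act continuously for the Fell topology. Letting $r\to0$ in~\eqref{eq:eta} gives $Z\cap\D=Y$ a.s. The covariogram of $Z$ thus equals $S$ on $\D$, and everywhere by continuity.
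\end{proof}

For a fixed $\eta$ this condition is closed in $S$. Theorem~\ref{thm:main} therefore shows that $\eta$ cannot be taken from a countable list fixed in advance, even when $d\geq2$ and $S$ is $1$-Lipschitz.

\section{Distance distributions and rigid models}\label{sec:rigid}

For bounded measurable sets $A,A'$, let $D_{A,A'}$ be the image of the Lebesgue measure on $A\times A'$ under $(x,y)\mapsto\|x-y\|$. The measure $D_{A,A}$ is the image of $g_A(y)dy$ under the norm, so it carries the same information as $\bar g_A$.

Our models consist of well separated particles. Each particle is made of $m$ fixed balls and of a variable part $C$. The balls act like the reference object in Fourier holography: their correlations with $C$ reveal the mean radial profile of $C$ about each of their centres. We show first that every closed realisation has this form. We then choose $C$ so that these profiles and the perimeter determine its shape.

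\subsection{Hard-core models with reference balls}

The following lemma is proved in the appendix. It is in the spirit of the reconstruction theorems of Boutin and Kemper~\cite{BK04} and of Gkioulekas, Gortler, Theran and Zickler~\cite{GGTZ}. Note that it does not assume that the distances between the $z_\alpha$ are distinct.

\begin{lemma}\label{lem:generic}
Let $a_0,\dots,a_m\in\R^d$ have coordinates that are algebraically independent over $\mathbb Q$. Let $z_1,\dots,z_k\in\R^d$, $k\geq d+4$, be such that each $\|z_\alpha-z_\beta\|$, $\alpha\neq\beta$, is one of the numbers $\|a_i-a_j\|$, $i\neq j$. Then there is an injection $\iota$ such that $\|z_\alpha-z_\beta\|=\|a_{\iota(\alpha)}-a_{\iota(\beta)}\|$ for all $\alpha,\beta$.
\end{lemma}

Fix $m\geq12d^2$ and points $a_0,\dots,a_m$ with algebraically independent coordinates such that the functions
$$\pi_i(x)=\|x-a_i\|,\qquad1\leq i\leq m,$$
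satisfy $\max_i\langle\nabla\pi_i(a_0),z\rangle>1/2$ for all unit vectors $z$. This is possible for large $m$, since the last condition is open and algebraically independent tuples are dense. The distances $d_{ij}=\|a_i-a_j\|$, $0\le i<j\le m$, are distinct, and any $d+1$ of the points are affinely independent.

For $\rho>0$ put $B_i=B(a_i,\rho)$ and $\Delta_{ij}=\Delta_{ji}=[d_{ij}-2\rho,d_{ij}+2\rho]$. We fix $\rho$ so small that the following properties hold.
\begin{enumerate}
\item[(F1)] The intervals $[0,2\rho]$ and $\Delta_{ij}$, $i<j$, are at mutual distances greater than $4\rho$.
\item[(F2)] For $x\in B_0$ and $x'\in\R^d$, one has $\|x'-x\|\leq2\max_i(\pi_i(x')-\pi_i(x))$.
\item[(F3)] If $k\geq m$ points $z_\alpha$ have all their mutual distances in $\bigcup\Delta_{ij}$, there is an injection $\iota$ such that $\|z_\alpha-z_\beta\|\in\Delta_{\iota(\alpha)\iota(\beta)}$ for all $\alpha\neq\beta$.
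\end{enumerate}
Property (F2) follows from the convexity of the $\pi_i$ and the continuity of their gradients at $a_0$. For (F3), suppose that there are counterexamples with $\rho\to0$. Their cardinalities are bounded by a packing argument. Along a subsequence, $k$ is constant, each pair $\{\alpha,\beta\}$ keeps the same indices $\{i,j\}$, and the configurations converge after translation. Lemma~\ref{lem:generic}, applied to the limit, gives a contradiction.

Choose $R$ such that $B(0,R)$ contains all the $B_i$. Let $\Pi$ be the Mat\'ern process formed by the points of a homogeneous Poisson process that have no other point within distance $8R$. Its intensity $\lambda>0$ can be made arbitrarily small. For a random measurable set $C\subset B_0$, define
$$A(C)=C\cup B_1\cup\dots\cup B_m,\qquad X_C=\bigcup_{z\in\Pi}\big(z+\theta_zA(C_z)\big).$$
Here the $C_z$ are copies of $C$, the $\theta_z$ are uniform on the orthogonal group, and all these marks are independent. By the Campbell formula, the stationary isotropic RAMS $X_C$ has covariogram
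\begin{equation}\label{eq:SC}
S_C(y)=\lambda\,\E\,\bar g_{A(C)}(\|y\|)+\int(\psi*\psi)(y-z)\,\sigma(dz),
\end{equation}
where $\psi(x)=\P(x\in\theta A(C))$ and $\sigma$ is the reduced second factorial moment measure of $\Pi$. This measure vanishes on $B(0,8R)$ and equals $\lambda^2dz$ outside $B(0,16R)$. Hence the integral in~\eqref{eq:SC} vanishes for $\|y\|<6R$, and $S_C(y)=S_C(0)^2$ for $\|y\|>18R$.

\begin{proposition}[Rigidity of the reference balls]\label{prop:frame}
Suppose that $S_C$ is the covariogram of a stationary RACS. Then there is a random compact set $C'\subset B(a_0,2\rho)$, possibly empty, such that
\begin{align}
\E D_{C',C'}&=\E D_{C,C},\label{eq:second}\\
\E|C'\cap\pi_i^{-1}(I)|&=\E|C\cap\pi_i^{-1}(I)|\qquad\text{for $1\leq i\leq m$ and all Borel sets $I\subset\R$.}\label{eq:first}
\end{align}
\end{proposition}

\begin{proof}
\textsl{Clusters.} Let $Z$ be the RACS. Replace it by the support of the measure $\Ind_Z(x)dx$. This removes a null set, and gives again a stationary RACS. Let $O,O'$ be open balls with rational centres and radii such that all distances between their points lie in the open set
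$$(0,6R)\setminus\Big([0,2\rho]\cup\bigcup\Delta_{ij}\Big).$$
By~\eqref{eq:SC}, $\E(|Z\cap O|\,|Z\cap O'|)=0$, so a.s.\ $Z$ misses $O$ or $O'$. Almost surely, then, no distance between two points of $Z$ belongs to this open set.

It follows that $\|x-y\|\leq2R$ and $\|x-y\|\leq2\rho$ are equivalence relations on $Z$. Call their classes \emph{clusters} and \emph{blocks}. A cluster is a finite union of blocks. Each block is compact and relatively open in $Z$, so it has positive volume. By (F1), all the distances between two given blocks of a cluster lie in a single $\Delta_{ij}$.

The clusters form a stationary particle process. Let $\nu$ be the product of its intensity and its grain distribution~\cite[Section 4.1]{SW08}. Distinct clusters are at distance at least $6R$, so $S_C(y)=\int g_K(y)\,\nu(dK)$ for $\|y\|<6R$. Therefore
\begin{equation}\label{eq:nu}
\int|K|\,\nu(dK)=\lambda\,\E|A(C)|,\qquad\int D_{K,K}\,\nu(dK)=\lambda\,\E D_{A(C),A(C)}.
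\end{equation}

\textsl{An extremal property.} Put $V_\rho=|B(0,\rho)|$ and
$$\Psi(K)=\frac{|K|}{V_\rho}-\frac1{(m-1)V_\rho^2}\sum_{1\leq i<j\leq m}D_{K,K}(\Delta_{ij})-\frac1{2mV_\rho^2}\sum_{j=1}^mD_{K,K}(\Delta_{0j}).$$
Let $K$ be a cluster with $k$ blocks, of volumes $v_\alpha V_\rho$. By the isodiametric inequality~\cite[\S11.2]{BZ88}, $0<v_\alpha\leq1$, and $v_\alpha=1$ only for a ball of radius $\rho$. If $k<m$, then
$$\Psi(K)\geq\sum_\alpha v_\alpha-\frac1{m-1}\sum_{\alpha\neq\beta}v_\alpha v_\beta\geq\Big(1-\frac{k-1}{m-1}\Big)\sum_\alpha v_\alpha>0.$$
If $k\geq m$, apply (F3) to one point of each block. This labels the blocks by distinct elements of $\{0,\dots,m\}$, so that the distances between blocks $i$ and $j$ lie in $\Delta_{ij}$. Setting $v_i=0$ for a missing label, we find
\begin{equation}\label{eq:Psi}
\Psi(K)=\frac1{m-1}\sum_{\substack{i,j\geq1\\ i\neq j}}v_i(1-v_j)+\frac1m\sum_{j\geq1}v_0(1-v_j)\geq0.
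\end{equation}
At least two of $v_1,\dots,v_m$ are positive, so equality holds only if $v_1=\dots=v_m=1$.

The computation~\eqref{eq:Psi} also gives $\Psi(A(C))=0$, so $\int\Psi\,d\nu=0$ by~\eqref{eq:nu}. Thus $\nu$-almost every cluster has at least $m$ blocks, and its blocks $1,\dots,m$ are balls of radius $\rho$. The distances between balls $i$ and $j$ fill an interval of length $4\rho$ contained in $\Delta_{ij}$, so their centres are at distance exactly $d_{ij}$. There is therefore a unique isometry taking these balls to $B_1,\dots,B_m$. Let $C'$ be the image of block $0$ under this isometry, with $C'=\emptyset$ if this label is missing. For $x\in C'$ we have $\pi_i(x)+\rho\leq d_{0i}+2\rho$ for all $i$, whence $\|x-a_0\|\leq2\rho$ by (F2).

\textsl{The variable part.} Restrict the second identity of~\eqref{eq:nu} to $\Delta_{12}$. This shows that $\nu$ has mass $\lambda$, and we regard $C'$ as a random compact set under $\nu/\lambda$. Restriction to $[0,2\rho]$ gives~\eqref{eq:second}, and restriction to $\Delta_{0i}$ gives $\E D_{C',B_i}=\E D_{C,B_i}$.

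Let $f=\E\Ind_{C'}-\E\Ind_C$, and let $f_i$ be the average of $f$ over the isometries fixing $a_i$. The last identity says that the measure with density $f*\Ind_{B(0,\rho)}$ has zero image under $\pi_i$. Equivalently, $f_i*\Ind_{B(0,\rho)}=0$. The Fourier transform of $\Ind_{B(0,\rho)}$ is non-zero almost everywhere, so $f_i=0$. This is~\eqref{eq:first}.
\end{proof}

\subsection{A dense family of grains}

The variable part will be a union of small convex grains accumulating on a set of positive measure, as in the classical example~\cite[Example 3.53]{AFP00}. Their shape comes from the following result.

\begin{theorem}[Alter--Caselles~\cite{AC09}]\label{thm:cheeger}
Let $P\subset\R^d$ be a compact convex set with non-empty interior. Among the subsets of $P$ of positive measure, the ratio $\Per(A)/|A|$ has a minimizer, unique up to null sets. This minimizer, the Cheeger set of $P$, is convex.
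\end{theorem}

For $d=1$ the Cheeger set is the interval $P$ itself. Given $x_k\in B_0$ and $\ell_k>0$, $k\geq1$, define
$$I_{i,k}=\pi_i(x_k)+[-2\ell_k,\ell_k],\qquad J_{i,k}=\pi_i(x_k)+[-3\ell_k,3\ell_k],$$
$$P_k=\bigcap_{i=1}^mB(a_i,\pi_i(x_k)+\ell_k),\qquad\Sigma_k=\bigcup_{i=1}^m\pi_i^{-1}(J_{i,k}).$$
By (F2), $B(x_k,\ell_k)\subset P_k\subset B(x_k,2\ell_k)$, and consequently $P_k=\bigcap_i\pi_i^{-1}(I_{i,k})$. The \emph{grain} $G_k$ is the Cheeger set of $P_k$, taken closed and convex. Comparison with $B(x_k,\ell_k)$ gives
$$h_k:=\Per(G_k)/|G_k|\leq d/\ell_k.$$
We also put
$$\tau_n=\sum_{k>n}|G_k|,\qquad U_j=\{x:2^{-j-1}\rho<\|x-a_0\|<2^{-j}\rho\},\qquad F_j=U_j\setminus\bigcup_k\Sigma_k,$$
for $n,j\in\N$. No grain meets $F_j$.

\begin{lemma}\label{lem:grains}
Given numbers $\eps_n>0$, one can choose the $x_n$ and $\ell_n\leq\eps_n$ so that the following hold.
\begin{enumerate}
\item[(G1)] Each ball $B(x_n,2\ell_n)$ is contained in some $U_j$, and $\ell_n\leq\ell_{n-1}/(12dn)$ for $n\geq2$.
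\item[(G2)] For $k<n$, one has $J_{i,k}\cap J_{i,n}=\emptyset$ for all $i$, and no $x\in\Sigma_k$ satisfies $\pi_i(x)\in I_{i,n}$ for more than $d$ indices $i$.
\item[(G3)] Each $F_j$ has positive measure, and each of its points is the limit of a subsequence of $(x_n)$.
\item[(G4)] If $(q_{kl})$ is a bounded symmetric array and $\sum_{k,l}q_{kl}D_{G_k,G_l}=0$, then $q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $n$. Besides (G1) and (G2), we require that
\begin{equation}\label{eq:room}
|\Sigma_n\cap U_j|\leq2^{-n-1}|U_j|\quad\text{for all }j,
\end{equation}
and that the numbers $M_{kl}=\max\{\|x-y\|:x\in G_k,\,y\in G_l\}$, $k\leq l\leq n$, be distinct. Since $M_{kl}$ is the largest point of the support of $D_{G_k,G_l}$, these measures are then linearly independent. There is thus a constant $\kappa_n>0$, depending only on $G_1,\dots,G_n$, such that for symmetric $q$
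\begin{equation}\label{eq:kappa}
\max_{k,l\leq n}|q_{kl}|\leq\kappa_n\Big\|\sum_{k,l\leq n}q_{kl}D_{G_k,G_l}\Big\|_{\rm TV}.
\end{equation}
Our last requirement is that $|G_n|\leq2^{-n}/\kappa_k$ for all $k<n$.

Let $(Q_n)$ list a countable base of the open set $\bigcup_jU_j$, each member being repeated infinitely often. At step $n$, consider the open set $Q_n\setminus\bigcup_{k<n}\Sigma_k$. If it is empty, use $U_0\setminus\bigcup_{k<n}\Sigma_k$ instead, which is non-empty by~\eqref{eq:room}. Put $\phi_k(x)=\max_{y\in G_k}\|x-y\|$. Choose $x_n$ in this open set so that $\pi_i(x_n)\neq\pi_i(a_0)$ for all $i$, and so that the numbers $\phi_k(x_n)$, $k<n$, differ from each other and from the $M_{kl}$ already defined.

Almost every point is suitable. Indeed, wherever the Lipschitz function $\phi_k$ is differentiable, $\|\nabla\phi_k(x)\|=1$ and $x-\phi_k(x)\nabla\phi_k(x)\in G_k$. Two Lipschitz functions have equal gradients almost everywhere on the set where they agree, and the grains are disjoint by (G2). So the level sets of $\phi_k$ and the sets $\{\phi_k=\phi_l\}$, $k\neq l$, are negligible.

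All the requirements now hold if $\ell_n$ is small enough. For~\eqref{eq:room}, observe that as $\ell_n\to0$ the set $\Sigma_n$ stays away from $a_0$, so that only finitely many $U_j$ are concerned, while $|\Sigma_n|\to0$. The $M_{kl}$ become distinct because $M_{kn}\to\phi_k(x_n)>0$ for $k<n$ and $M_{nn}\to0$. The first part of (G2) holds because $x_n\notin\Sigma_k$. If the second part failed for arbitrarily small $\ell_n$, the compact set $\Sigma_k$ would contain a point having the same distances as $x_n$ to $d+1$ affinely independent points. That point would be $x_n$, which is impossible. The remaining requirements are clear.

By~\eqref{eq:room}, $|F_j|\geq|U_j|/2$. If $x\in F_j$, then $x_n\in Q_n$ whenever $x\in Q_n$. This proves (G3). For (G4), assume $|q_{kl}|\leq1$. The terms with $\max(k,l)>n$ have total variation at most $2\tau_0\tau_n$. By~\eqref{eq:kappa},
$$\max_{k,l\leq n}|q_{kl}|\leq2\tau_0\kappa_n\tau_n\leq2^{1-n}\tau_0,$$
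and we let $n\to\infty$.
\end{proof}

Fix grains as in Lemma~\ref{lem:grains}. Since $\Per(G_k)\leq(d/\ell_k)|B(0,2\ell_k)|$, property (G1) gives
\begin{equation}\label{eq:sumper}
\sum_k\Per(G_k)<\infty\qquad\text{if }d\geq2.
\end{equation}
For a sequence $\xi=(\xi_k)_{k\geq1}$ of zeros and ones, put $C(\xi)=\bigcup_{k:\,\xi_k=1}G_k$.

\begin{proposition}[Rigidity of the grains]\label{prop:grains}
Let $\xi$ be a random binary sequence and $C=C(\xi)$. Let $C'\subset B(a_0,2\rho)$ be a random compact set satisfying~\eqref{eq:second} and~\eqref{eq:first}. Then there is a random binary sequence $\xi'$ such that
$$|C'\Delta C(\xi')|=0\ \text{ a.s.},\qquad\E\,\xi'_k\xi'_l=\E\,\xi_k\xi_l\quad\text{for all }k,l.$$
\end{proposition}

\begin{proof}
It suffices to show that $C'$ is a.s.\ a union of grains up to a null set. Indeed, we can then put $\xi_k'=|C'\cap G_k|/|G_k|$, and the equality of the moments follows from~\eqref{eq:second} and (G4). Note also that~\eqref{eq:second} gives $\E\bar g_{C'}=\E\bar g_C$ everywhere, both sides being continuous.

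\smallskip
\textsl{The case $d\geq2$.} For $\bk=(k_1,\dots,k_m)$ define the \emph{cell} $P_\bk$ and its weight $w_\bk$ by
$$P_\bk=\bigcap_{i=1}^m\pi_i^{-1}(I_{i,k_i}),\qquad w_\bk=\frac1m\sum_{i=1}^mh_{k_i}.$$
For each $i$, the set $C$ is contained in $\bigcup_k\pi_i^{-1}(I_{i,k})$. By~\eqref{eq:first}, the same is a.s.\ true of $C'$ up to a null set. Hence the cells cover almost all of $C'$. By (G2), they are compact subsets of the pairwise disjoint open sets $O_\bk=\bigcap_i\pi_i^{-1}(\operatorname{int}J_{i,k_i})$. Therefore
$$\Per(C')\geq\sum_\bk\Per(C';O_\bk)=\sum_\bk\Per(C'\cap P_\bk)\quad\text{a.s.}$$
By~\eqref{eq:per} and Fatou's lemma,
$$\E\Per(C')\leq\E\Per(C)\leq\sum_k\E\xi_k\,\Per(G_k).$$
Moreover~\eqref{eq:first} gives $\E|C'\cap\pi_i^{-1}(I_{i,k})|=|G_k|\,\E\xi_k$, so that
$$\E\sum_\bk w_\bk|C'\cap P_\bk|=\frac1m\sum_{i=1}^m\sum_kh_k\,\E|C'\cap\pi_i^{-1}(I_{i,k})|=\sum_k\E\xi_k\,\Per(G_k).$$
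The last sum is finite by~\eqref{eq:sumper}. Combining the three relations yields
\begin{equation}\label{eq:deficit}
\E\sum_\bk\big(\Per(C'\cap P_\bk)-w_\bk|C'\cap P_\bk|\big)\leq0.
\end{equation}
We now use the following lemma, which is proved afterwards.

\begin{lemma}\label{lem:cells}
If $A\subset P_\bk$ has positive measure, then $\Per(A)\geq w_\bk|A|$. Equality implies that $\bk=(k,\dots,k)$ for some $k$ and that $|A\Delta G_k|=0$.
\end{lemma}

By the lemma, every term in~\eqref{eq:deficit} is non-negative, and so vanishes a.s. Each set $C'\cap P_\bk$ is then negligible or equivalent to a grain, as required.

\smallskip
\textsl{The case $d=1$.} The perimeter may now be infinite, so we argue at the scales $r=\ell_n$. The map $\pi_1$ is an isometry on $B(a_0,2\rho)$, so~\eqref{eq:first} gives $\E\Ind_{C'}=\E\Ind_C$ almost everywhere. In particular, a.s.\ $C'\subset\bigcup_kG_k$ up to a null set. For $A\subset\bigcup_kG_k$ put
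$$\Theta_n(A)=\sum_{k\leq n}\int_{G_k\cap(G_k+r)}|\Ind_A(x)-\Ind_A(x-r)|\,dx.$$
By (G2), the intervals $G_1,\dots,G_n$ are at mutual distances greater than $r$. Hence
$$0\leq g_A(r)-\sum_{k\leq n}g_{A\cap G_k}(r)\leq2\tau_n.$$
Using $|u-v|=u+v-2uv$ for $u,v\in\{0,1\}$, we see that $\Theta_n(A)+2g_A(r)$ is the sum of a linear functional of $\Ind_A$ and of a remainder in $[0,4\tau_n]$. The linear functional has the same expectation for $C$ and $C'$, and so does $g_A(r)=\bar g_A(r)$. Since $\Theta_n(C)=0$, we obtain $\E\Theta_n(C')\leq4\tau_n$.

Property (G1) gives $\tau_n/\ell_n\to0$. By~\eqref{eq:per1} and Fatou's lemma, $\Per(C';\operatorname{int}G_k)=0$ a.s.\ for every $k$. So $\Ind_{C'}$ is almost everywhere constant on each grain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
If $\bk=(k,\dots,k)$, then $P_\bk=P_k$ and $w_\bk=h_k$, and the statement is Theorem~\ref{thm:cheeger}. Otherwise let $n=\max_ik_i$. The non-empty set $P_\bk$ lies in some $\Sigma_k$ with $k<n$, so by (G2) at most $d$ of the $k_i$ equal $n$. Using (G1) and $m\geq12d^2$,
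$$w_\bk\leq\frac dm\cdot\frac d{\ell_n}+\frac d{\ell_{n-1}}\leq\frac1{6\ell_n}.$$
Take $i$ with $k_i=n$. Since $I_{i,n}$ has length $3\ell_n$, there is $v\in\mathcal C^1_c((0,\infty))$ with $0\leq v\leq1$ and $v'=1/(4\ell_n)$ on $I_{i,n}$. The field $\varphi=v(\pi_i)\nabla\pi_i$ satisfies $\|\varphi\|\leq1$ and
$$\operatorname{div}\varphi=v'(\pi_i)+(d-1)\frac{v(\pi_i)}{\pi_i}\geq\frac1{4\ell_n}\quad\text{on }P_\bk.$$
Hence $\Per(A)\geq|A|/(4\ell_n)>w_\bk|A|$.
\end{proof}

\begin{remark}\label{rem:simple}
These two propositions already give a counterexample. Take $\xi_k=1$ for all $k$. If $S_C$ had a closed realisation, the compact set $C'$ would equal $\bigcup_kG_k$ up to a null set. It would then contain every grain, and hence $F_0$ by (G3), which is absurd. On the other hand, replacing all grains and balls by their interiors makes $X_C$ open. Its complement is a stationary RACS with covariogram $1-2S_C(0)+S_C$. The class of covariograms of RACS is therefore not stable under exchange of the two phases.
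\end{remark}

\section{Random binary sequences and trees}\label{sec:trees}

Let $\N^{<\N}$ be the set of finite sequences of elements of $\N$, and write $sn$ for the sequence $s$ followed by $n$. A \emph{tree} is a subset of $\N^{<\N}$ that contains the empty sequence $\varnothing$ and all initial segments of its elements. Trees form a compact subset of $\{0,1\}^{\N^{<\N}}$. A \emph{branch} of $T$ is an infinite sequence whose finite initial segments all belong to $T$. The set of trees that have a branch is complete analytic~\cite[Theorem 27.1]{Kec95}.

Say that a random binary sequence $\zeta=(\zeta_t)_{t\geq1}$ \emph{realises} an array $p$ if $\E\zeta_t\zeta_{t'}=p_{tt'}$ for all $t,t'$.

\begin{proposition}\label{prop:trees}
There are a partition of $\{1,2,\dots\}$ into classes, and an array $p^T$ for each tree $T$, with the following properties.
\begin{enumerate}
\item[(i)] Each entry of $p^T$ is a continuous function of $T$.
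\item[(ii)] Each $p^T$ is realised by a random binary sequence.
\item[(iii)] The array $p^T$ is realised by a sequence having a.s.\ finitely many ones in every class if and only if $T$ has a branch.
\end{enumerate}
\end{proposition}

The array must not depend on the choice of a branch. To hide this choice from the second moments we borrow two devices from cryptography: laws that cannot be distinguished on a few coordinates~\cite{BIVW16}, and additive secret sharing as used in~\cite{ISW03}.

\begin{proof}
\textsl{A linear system.} Consider unknowns $u_{s,n}\in\mathbb F_2$, for $s\in\N^{<\N}$ and $n\in\N$, and the equations
\begin{equation}\label{eq:system}
u_{\varnothing,0}=1,\qquad u_{s,n}+u_{s,n+1}+u_{sn,0}=0,\qquad u_{s,0}=0.
\end{equation}
Equations of the first two kinds are always \emph{active}. The equation $u_{s,0}=0$ is active if and only if $s\notin T$. The active equations always have a solution, namely $u_{s,n}=1$ if $s=\varnothing$ and $u_{s,n}=0$ otherwise.

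Call a solution \emph{terminating} if, for each $s$, $u_{s,n}=0$ for all large $n$. Such a solution exists if and only if $T$ has a branch. Indeed, given a branch $(n_0,n_1,\dots)$, put $u_{s,n}=1$ exactly when $s=(n_0,\dots,n_{j-1})$ and $n\leq n_j$ for some $j\geq 0$. Conversely, if $u$ is terminating and $u_{s,0}=1$, there is $n$ with $u_{s,n}=1$ and $u_{s,n+1}=0$. Then $u_{sn,0}=1$, so $sn\in T$. Starting from $\varnothing$, this produces a branch.

\textsl{Hiding the unknowns.} To each pair $(s,n)$ attach its own set $H_{s,n}$ of $2q-1$ indices, where $q=2^{n+1}$. Given a solution $u$, draw bits $x_b$, $b\in H_{s,n}$, independently for different pairs $(s,n)$, as follows. The number $N$ of ones has the law
$$
\begin{array}{lll}
\P(N=q)=(2q-1)/q^2,&N=0\text{ otherwise},&\text{if }u_{s,n}=0,\\[2pt]
\P(N=2q-1)=1/(2q),&N=1\text{ otherwise},&\text{if }u_{s,n}=1,
\end{array}
$$
and their positions form a uniform subset of size $N$. The parity of $N$ is $u_{s,n}$. In both cases $\E N=(2q-1)/q$ and $\E N^2=2q-1$. So the joint law of any two bits does not depend on $u$. If $u_{s,n}=0$, then $\P(N\neq0)\leq2^{-n}$.

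\textsl{Enforcing the equations.} Replacing $u_{s,n}$ by $\sum_{b\in H_{s,n}}x_b$ turns each equation $e$ of~\eqref{eq:system} into a relation $\sum_{b\in H_e}x_b=c_e$ in $\mathbb F_2$, with $H_e$ finite. Let $E_e\subset\mathbb F_2^{H_e}$ be the affine hyperplane that it defines. For each active $e$, draw $y^{e,1}$ and $y^{e,2}$ uniformly in $E_e$, independently of each other and of everything else, and put
$$y^{e,3}=(x_b)_{b\in H_e}+y^{e,1}+y^{e,2}\in E_e.$$
Call these three vectors the \emph{columns} of $e$, and call the triples $(y^{e,1}_b,y^{e,2}_b,y^{e,3}_b)$, $b\in H_e$, its \emph{rows}. If $e$ is not active, give its rows and columns a dummy value $*$. The bits, rows and columns form a countable family of \emph{variables}. Each has a finite set of possible values that does not depend on $T$.

Given the bits, any two columns of an active equation are independent and uniform in $E_e$. Row $b$ is a function of $x_b$ and of any two columns. Different equations are conditionally independent. Hence the conditional law of any two variables depends only on at most two bits, and on which of the at most two equations involved are active. It follows that the joint law of two variables does not depend on the solution $u$, and is a locally constant function of $T$.

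Let $(\zeta_t)$ enumerate the indicators of the events ``a given variable takes a given value'', and put $p^T_{tt'}=\E\zeta_t\zeta_{t'}$. Then (i) and (ii) hold. For each $s$, the indicators of the events $\{x_b=1\}$, $b\in\bigcup_nH_{s,n}$, form one class. Every other indicator forms a class by itself.

\textsl{Proof of (iii).} If $T$ has a branch, use a terminating solution. By the Borel--Cantelli lemma, each class a.s.\ contains finitely many ones.

Conversely, let $\zeta'$ realise $p^T$. The sum of the $\zeta'_t$ attached to a given variable has first and second moments equal to $1$, so it equals $1$ a.s. Thus $\zeta'$ assigns a value to every variable, and any two of these new variables have the same joint law as the original ones. For an active $e$, the following therefore hold a.s.: each column lies in $E_e$, each row agrees with each column on their common entry, and the entries of row $b$ add up to the bit $x'_b$. Summing all the entries gives $\sum_{b\in H_e}x'_b=3c_e=c_e$. So the parities $u'_{s,n}=\sum_{b\in H_{s,n}}x'_b$ a.s.\ solve the active equations. If every class contains finitely many ones, this solution is terminating, and $T$ has a branch.
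\end{proof}

\section{Realisability result for random closed sets}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsl{(i)} Let $S\in\Adm_\omega$. Cutting the segment $[0,y]$ into pieces of length at most $r$ and using~\eqref{eq:triangle}, we get $S(0)-S(y)\leq(\|y\|/r+1)\,\omega(r)$. So $S$ is $L$-Lipschitz. If $L=0$, then $S$ is a constant $p\in[0,1]$. It is realised by the RACS equal to $\R^d$ with probability $p$ and empty otherwise. If $d=1$, every admissible Lipschitz function is the covariogram of a stationary RACS by~\cite[Section 4.3]{GL15}.

\smallskip
\textsl{(ii)} Here either $d\geq2$ and $L>0$, or $d=1$ and $L=\infty$.

\textsl{Analyticity.} The laws of stationary RACS form a compact metrizable space for weak convergence. For each $y$, the probability that $0$ and $y$ are both covered is a Borel function of the law. The evaluations generate the Borel $\sigma$-algebra of $\mathcal C(\R^d)$, so the map sending a law to its covariogram is Borel. Its image is analytic, and so is the intersection $\Rea_\omega$ of this image with $\Adm_\omega$.

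It remains to construct a continuous map $T\mapsto S^T$ from the space of trees to $\Adm_\omega$, with isotropic values of finite range, such that
\begin{equation}\label{eq:reduction}
S^T\in\Rea_\omega\iff T\text{ has a branch}.
\end{equation}
The image of this map is then the compact family in the statement.

\textsl{Construction of $S^T$.} If $d=1$, choose $\eps_k>0$ so that $r\leq2^{-k}\omega(r)$ for $0<r\leq2\eps_k$. If $d\geq2$, take $\eps_k=1$. Let the grains be given by Lemma~\ref{lem:grains}. Number the classes of Proposition~\ref{prop:trees} by $\N$, and let $j(t)$ be the number of the class of $t$. By (G3) and the boundedness of the $F_j$, we can choose successively disjoint, non-empty, finite sets of indices $\Lambda_1,\Lambda_2,\dots$ such that
\begin{itemize}
\item $G_k\subset U_{j(t)}$ for all $k\in\Lambda_t$;
\item every point of $F_{j(t)}$ is within distance $1/t$ of $\bigcup_{k\in\Lambda_t}G_k$.
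\end{itemize}
Given a realisation $\zeta$ of $p^T$, put $\xi_k=\zeta_t$ for $k\in\Lambda_t$, and $\xi_k=0$ if $k$ lies in no $\Lambda_t$. Define $S^T=S_{C(\xi)}$.

By~\eqref{eq:SC}, this function depends only on the moments $\E\xi_k\xi_l$, hence only on $T$. Since $\sum_k|G_k|<\infty$, each value $S^T(y)$ is a continuous function of $T$ by dominated convergence. As the covariogram of $X_{C(\xi)}$, the function $S^T$ is admissible, isotropic and of finite range.

\textsl{The modulus.} Let $r=\|y\|$ and $A=A(C(\xi))$. The integral in~\eqref{eq:SC} is non-negative and vanishes at $0$, so
$$S^T(0)-S^T(y)\leq\lambda\,\E\big(\bar g_A(0)-\bar g_A(r)\big).$$
Since $L>0$ and $\omega$ is non-decreasing, $\min(r,1)$ is bounded by a constant multiple of $\omega(r)$. If $d\geq2$, then by~\eqref{eq:per} and~\eqref{eq:sumper}, $\bar g_A(0)-\bar g_A(r)$ is bounded by a constant multiple of $\min(r,1)$. If $d=1$, then
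$$\bar g_A(0)-\bar g_A(r)\leq m\min(r,2\rho)+\sum_k\min(r,2\ell_k)\leq m\min(r,2\rho)+\omega(r).$$
None of the constants depends on $T$ or $\lambda$. Fixing $\lambda$ small enough, we get $S^T\in\Adm_\omega$ for every $T$.

\textsl{Proof of~\eqref{eq:reduction}.} Suppose that $T$ has a branch, and choose $\zeta$ with finitely many ones in every class. Then $C(\xi)$ has finitely many grains in each $U_j$, so $C=C(\xi)\cup\{a_0\}$ is compact. The set $X_C$ is a locally finite union of compact sets. It is a stationary RACS with covariogram $S^T$.

Conversely, suppose that $S^T\in\Rea_\omega$. Propositions~\ref{prop:frame} and~\ref{prop:grains} give a random compact set $C'$ and a sequence $\xi'$, with the same second moments as $\xi$, such that $|C'\Delta C(\xi')|=0$ a.s. For $k,l\in\Lambda_t$ we have $\E(\xi'_k-\xi'_l)^2=0$. So the $\xi'_k$, $k\in\Lambda_t$, have a.s.\ a common value $\zeta'_t$, and $\zeta'$ realises $p^T$.

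The set $C'$ is closed and each grain is the closure of its interior, so $C'\supset C(\xi')$ a.s. If $\zeta'_t=1$ for infinitely many $t$ in class number $j$, the choice of the $\Lambda_t$ then gives $C'\supset F_j$. This event has probability zero, because $F_j$ has positive measure and meets no grain. Hence $\zeta'$ has a.s.\ finitely many ones in every class, and $T$ has a branch by Proposition~\ref{prop:trees}.
\end{proof}

\appendix

\section{Distances in a generic configuration}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
For $\alpha\neq\beta$, let $e(\alpha\beta)$ be the unique pair $\{i,j\}$ with $\|z_\alpha-z_\beta\|=\|a_i-a_j\|$. For $t\in\R^{m+1}$, write $l_{\alpha\beta}(t)=t_i-t_j$, with either choice of sign. On the space $H=\{c\in\R^k:\sum_\alpha c_\alpha=0\}$, of dimension $k-1$, consider the quadratic form
$$\Gamma_t(c)=-\sum_{\alpha<\beta}c_\alpha c_\beta\,l_{\alpha\beta}(t)^2.$$
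Let $r_n$ be the largest rank of a sum of $n$ such forms.

If $t^1,\dots,t^d$ are the coordinate vectors of $(a_0,\dots,a_m)$, then $\sum_{n=1}^d\Gamma_{t^n}(c)=\|\sum_\alpha c_\alpha z_\alpha\|^2$, a form of rank at most $d$. In a rational basis of $H$, its minors of order $d+1$ are polynomials in $t^1,\dots,t^d$ with rational coefficients. By algebraic independence they vanish identically. Thus $r_d\leq d$.

We claim that $r_{n+1}\geq\min(r_n+1,k-1)$. Clearly $r_{n+1}\geq r_n$, so let $\Gamma$ be a sum of $n$ forms, of rank $r_n<k-1$. Take $c\neq0$ in its kernel. Summing over the canonical basis vectors $t$ of $\R^{m+1}$ gives
$$\sum_t\Gamma_t(c)=-2\sum_{\alpha<\beta}c_\alpha c_\beta=\|c\|^2>0,$$
so $\Gamma_t(c)\neq0$ for some $t$. Let $H'$ be a complement of the kernel of $\Gamma$. On $H'\oplus\R c$, the determinant of $\Gamma+\Gamma_{\eps t}$ is $\eps^2\Gamma_t(c)\det(\Gamma|_{H'})+O(\eps^4)$. It is non-zero for small $\eps>0$, which proves the claim. Since $r_d\leq d<k-1$, it follows that $r_1\leq1$.

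Fix distinct $\alpha,\beta,\gamma$, and let $l_1,l_2,l_3$ be the three corresponding linear forms. The restriction of $\Gamma_t$ to the plane of vectors supported on $\{\alpha,\beta,\gamma\}$ is degenerate for every $t$. By Heron's formula, this means that
$$(l_1+l_2+l_3)(-l_1+l_2+l_3)(l_1-l_2+l_3)(l_1+l_2-l_3)\equiv0.$$
One factor vanishes identically, so every index occurs an even number of times in the pairs $e(\alpha\beta)$, $e(\beta\gamma)$, $e(\alpha\gamma)$. These pairs are therefore the three sides of a triangle in $\{0,\dots,m\}$.

For fixed $\alpha$, the pairs $e(\alpha\beta)$, $\beta\neq\alpha$, are thus distinct and pairwise intersecting. There are at least four of them, so they have a common element $\iota(\alpha)$. If $\iota(\alpha)=\iota(\beta)$ with $\alpha\neq\beta$, this element would belong to all three sides of a triangle, which is impossible. Hence $\iota$ is injective and $e(\alpha\beta)=\{\iota(\alpha),\iota(\beta)\}$.
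\end{proof}

\begin{thebibliography}{99}

\bibitem{AC09} F.~Alter and V.~Caselles. Uniqueness of the Cheeger set of a convex body. \emph{Nonlinear Anal.} 70 (2009), 32--44.

\bibitem{AFP00} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BIVW16} A.~Bogdanov, Y.~Ishai, E.~Viola and C.~Williamson. Bounded indistinguishability and the complexity of recovering secrets. In \emph{Advances in Cryptology, CRYPTO 2016}. Springer, 2016.

\bibitem{BK04} M.~Boutin and G.~Kemper. On reconstructing $n$-point configurations from the distribution of distances or areas. \emph{Adv. Appl. Math.} 32 (2004), 709--735.

\bibitem{BZ88} Yu.~D.~Burago and V.~A.~Zalgaller. \emph{Geometric Inequalities}. Springer, 1988.

\bibitem{EL26} X.~Emery and C.~Lantu\'ejoul. On the compatibility between the spatial moments and the codomain of a real random field. arXiv:2602.03740, 2026.

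\bibitem{ELMM26} X.~Emery, C.~Lantu\'ejoul, N.~Mery and M.~Maleki. Towards a complete characterization of indicator variograms and madograms. arXiv:2601.19800, 2026.

\bibitem{Gal11} B.~Galerne. Computation of the perimeter of measurable sets via their covariogram. Applications to random sets. \emph{Image Anal. Stereol.} 30 (2011), 39--51.

\bibitem{GL15} B.~Galerne and R.~Lachi\`eze-Rey. Random measurable sets and covariogram realizability problems. \emph{Adv. Appl. Probab.} 47 (2015), 611--639. arXiv:1405.6333.

\bibitem{GGTZ} I.~Gkioulekas, S.~J.~Gortler, L.~Theran and T.~Zickler. Trilateration using unlabeled path or loop lengths. arXiv:2012.14527.

\bibitem{ISW03} Y.~Ishai, A.~Sahai and D.~Wagner. Private circuits: securing hardware against probing attacks. In \emph{Advances in Cryptology, CRYPTO 2003}. Springer, 2003.

\bibitem{Kec95} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

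\bibitem{KLS11} T.~Kuna, J.~L.~Lebowitz and E.~R.~Speer. Necessary and sufficient conditions for realizability of point processes. \emph{Ann. Appl. Probab.} 21 (2011), 1253--1281.

\bibitem{Lac13} R.~Lachi\`eze-Rey. The convex class of realisable unit covariances. arXiv:1301.4402, 2013.

\bibitem{LM15} R.~Lachi\`eze-Rey and I.~Molchanov. Regularity conditions in the realisability problem with applications to point processes and random closed sets. \emph{Ann. Appl. Probab.} 25 (2015), 116--149.

\bibitem{McM55} B.~McMillan. History of a problem. \emph{J. Soc. Indust. Appl. Math.} 3 (1955), 119--128.

\bibitem{Qui08} J.~A.~Quintanilla. Necessary and sufficient conditions for the two-point phase probability function of two-phase random media. \emph{Proc. R. Soc. A} 464 (2008), 1761--1779.

\bibitem{SW08} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{She67} L.~A.~Shepp. Covariances of unit processes. In \emph{Proc. Working Conference on Stochastic Processes}, Santa Barbara, 1967.

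\bibitem{Tor02} S.~Torquato. \emph{Random Heterogeneous Materials}. Springer, 2002.

\end{thebibliography}

\end{document}
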